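\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\tr}{tr}
\newcommand\Cpx{{\mathbb C}}
\newcommand\Eb{{\mathbb E}}
\newcommand\Fb{{\mathbb F}}
\newcommand\Pb{{\mathbb P}}
\newcommand\Oc{{\mathcal O}}
\newcommand\eps{\epsilon}
\newcommand\RealPart{\operatorname{Re}}
\newcommand\ImagPart{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[DT--operators have free entropy dimension 2]
{A Short Proof that DT--operators have Microstates Free Entropy Dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a $\DT(\mu,c)$--operator, where $\mu$ is any compactly supported
Borel probability measure on $\Cpx$ and $c>0$. We give a short proof of the
theorem of Dykema, Jung and Shlyakhtenko that $Z$ has microstates free entropy
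dimension $2$. The proof rests on two elementary Gaussian estimates and needs
no information about eigenvalues or Brown measures.
\end{abstract}
\maketitle

\section{Introduction.}

The $\DT$--operators of Dykema and Haagerup~\cite{DH} are limits of triangular
random matrices. Fix a compactly supported Borel probability measure $\mu$ on
$\Cpx$ and a number $c>0$. Let $D_k$ be a diagonal $k\times k$ matrix whose
diagonal entries are independent with law $\mu$. Let $T_k$ be independent of
$D_k$ and strictly upper triangular, with independent centered complex Gaussian
entries of variance $1/k$ above the diagonal. An element $Z$ of a tracial von
Neumann algebra is a $\DT(\mu,c)$--operator if its $*$--moments are the limits
of the expected $*$--moments of
\[
Z_k=D_k+cT_k.
\]

Every such $Z$ generates a copy of $L(\Fb_2)$ \cite{DH,DH2}, which made it a
natural test case for the question of whether Voiculescu's free entropy
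dimension $\delta_0$ \cite{V2,V3} depends on the choice of generators.
\'Sniady~\cite{Sn2} computed the free entropy of $Z$; it is finite exactly when
$\mu$ has finite logarithmic energy, and in that case $\delta_0(Z)=2$.
Aagaard~\cite{Aa} found the non-microstates dimension of $Z$ to be $2$. The
equality $\delta_0(Z)=2$ for all $\mu$ and $c$ is due to Dykema, Jung and
Shlyakhtenko~\cite{DJS}. Their method, later applied to other triangular
operators by Dykema and Tucci~\cite{DT}, gives the only earlier proof that we
know of.

That proof starts from Dyson's formula for Lebesgue measure in Schur
coordinates. The density in this formula is the squared Vandermonde determinant
of the eigenvalues, which vanishes on $Z_k$ if, for instance, $\mu$ is a point
mass. In~\cite{DJS} the eigenvalues are therefore spread out by a perturbation.
This uses the local spectral subspaces of $Z$, a Brown measure computed by
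Aagaard and Haagerup~\cite{AH}, \'Sniady's regularization theorem~\cite{Sn1}
and Selberg's integral. Control of the entries above the diagonal is then
recovered from a block decomposition of $Z$ and strengthened asymptotic
freeness, and the conclusion is drawn from Jung's packing formula for
$\delta_0$.

In this paper we prove the same theorem, from Voiculescu's original definition,
without any of these tools. Apart from classical inequalities, the one result
we import is the ordinary asymptotic freeness of a Gaussian matrix from
deterministic ones.

Here is an outline. Let $Y_k$ be independent of $Z_k$, with $k^2$ independent
centered complex Gaussian entries of variance $1/k$, and put
$W=Z_k+\eps Y_k$. We must show that a set of microstates, which contains $W$
with high probability, has large volume. Keeping track only of powers of $\eps$,
the density of $W$ is at most about $\eps^{-k^2}$, and this gives no more than
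$\delta_0(Z)\ge1$. But sets of microstates are invariant under unitary
conjugation, so we may first average the density over the unitary group. Doing
so one column at a time gains the factor
\begin{equation}\label{eq:gain}
\prod_{j=1}^k\det\big(1+\eps^{-2}W^{(j)*}W^{(j)}\big),
\end{equation}
where $W^{(j)}$ is the lower right corner of $W$ beginning at the $j$th row and
column, shifted by the $j$th diagonal entry of $D_k$. This product takes the
place of the Vandermonde determinant. Its advantage is that the entries above
the diagonal make it large, wherever the eigenvalues lie. Computing volumes as
base times height shows that it is of order at least $\eps^{-(1-\eta)^2k^2}$ for
any fixed $0<\eta<1$, which nearly cancels the $\eps^{-k^2}$.

The individual devices have precedents. The idea of combining unitary invariance
with the Gaussian density of the triangular model is from~\cite{Sn2}. Splitting
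off one column at a time is the partial Schur decomposition familiar
from~\cite{EKS}, and spherical integrals like the one in Lemma~\ref{lem:avg}
occur in work of Maltsev and Osman~\cite{MO} on non-Hermitian universality. The
base-times-height estimate for shifted Gaussian determinants is standard; see,
for example,~\cite{FPZ}. Our contribution is to use~\eqref{eq:gain} to bound
volumes of microstates.

\section{Volumes of unitarily invariant sets of matrices}

Throughout this section $k\ge2$ and $\eps,c>0$ are fixed. We write $\lambda_k$
for Lebesgue measure on $M_k(\Cpx)$, the coordinates being the real and
imaginary parts of the entries, and $dU$ for Haar probability measure on a
unitary group. A standard Gaussian vector $g$ in $\Cpx^n$ is one with density
$\pi^{-n}e^{-\|x\|^2}$. For $M\in M_n(\Cpx)$, $b\in\Cpx^n$ and $t\ge0$,
diagonalizing $M^*M$ and completing the square give, respectively,
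\begin{equation}\label{eq:gauss}
\Eb\,e^{-\|Mg\|^2}=\det(1+M^*M)^{-1},\qquad
\Eb\,e^{-t\|b+g\|^2}\le(1+t)^{-n}.
\end{equation}

For a square matrix $M$ of any size, with first column $Me_1$, set
\[
\Delta(M)=\det(1+\eps^{-2}M^*M),\qquad
\phi(M)=\Delta(M)\exp\big(-k\eps^{-2}\|Me_1\|^2\big).
\]
Given $d=(d_1,\ldots,d_n)\in\Cpx^n$ and $A=(a_{il})\in M_n(\Cpx)$, set
\[
A^{(j)}=(a_{il})_{j\le i,l\le n}-d_jI\quad(1\le j\le n),\qquad
F_d(A)=\prod_{j=1}^n\phi(A^{(j)}).
\]
The first lemma is our substitute for Dyson's formula.

\begin{lemma}\label{lem:avg}
If $n\le k$, $d\in\Cpx^n$ and $A\in M_n(\Cpx)$, then
\[
\int_{U(n)}F_d(U^*AU)\,dU\le1.
\]
\end{lemma}

\begin{proof}
Let $V$ be a Haar unitary in $U(n)$, so that $u=Ve_1$ is uniform on the unit
sphere. A standard Gaussian vector has the law of $\rho u$, where $\rho\ge0$ is
independent of $u$ and $\Eb\rho^2=n\le k$. For $M\in M_n(\Cpx)$,
\eqref{eq:gauss} and Jensen's inequality in the variable $\rho^2$ give
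\[
\Delta(M)^{-1}=\Eb\exp\big(-\eps^{-2}\rho^2\|Mu\|^2\big)
\ge\Eb\exp\big(-k\eps^{-2}\|Mu\|^2\big).
\]
Since $\Delta(V^*MV)=\Delta(M)$ and $\|V^*MVe_1\|=\|Mu\|$, this says that
\begin{equation}\label{eq:onestep}
\Eb\,\phi(V^*MV)\le1.
\end{equation}

The case $n=1$ of the lemma follows, and we proceed by induction. Let $U'$ be a
Haar unitary in $U(n-1)$, independent of $V$. Then $U=V(1\oplus U')$ is a Haar
unitary in $U(n)$. Conjugation by $1\oplus U'$ does not change $\phi$, because
this unitary fixes $e_1$. So if $B$ denotes the lower right
$(n-1)\times(n-1)$ corner of $V^*AV$ and $d'=(d_2,\ldots,d_n)$, then
\[
F_d(U^*AU)=\phi\big(V^*(A-d_1I)V\big)\,F_{d'}(U'^*BU').
\]
Integrate over $U'$ using the induction hypothesis, and then over $V$
using~\eqref{eq:onestep}.
\end{proof}

The second lemma shows that Gaussian entries above the diagonal make $\Delta$
large, whatever matrix they are added to.

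\begin{lemma}\label{lem:det}
Let $B\in M_n(\Cpx)$ be nonrandom, and let $S$ be a strictly upper triangular
$n\times n$ matrix with independent centered complex Gaussian entries of
variance $c^2/k$ above the diagonal. Then for every integer $r\ge1$,
\[
\Eb\,\Delta(B+S)^{-1}\le\bigg(\frac{k\eps^2}{c^2r}\bigg)^{\max(n-r-1,\,0)}.
\]
\end{lemma}

\begin{proof}
As $\Delta\ge1$, we may assume $n\ge r+2$. Let $v_1,\ldots,v_n$ be the columns
of $M=B+S$; they are independent. The determinant $\Delta(M)$ is the sum of all
principal minors of $\eps^{-2}M^*M$, and these are nonnegative. Keeping only the
minor with indices $r+2,\ldots,n$, which is a Gram determinant, we get
\[
\Delta(M)\ge\prod_{l=r+2}^n\eps^{-2}h_l^2,
\]
where $h_l$ is the distance from $v_l$ to
$\operatorname{span}\{v_i\mid r+2\le i<l\}$.

Fix $l$ and condition on $v_1,\ldots,v_{l-1}$. The span just mentioned has
dimension at most $l-r-2$, so it is orthogonal to some $(r+1)$--dimensional
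subspace $H$ of $\operatorname{span}\{e_1,\ldots,e_{l-1}\}$. The $l$th column of
$S$ is $ck^{-1/2}$ times a standard Gaussian vector in the latter space. Hence
the projection of $v_l$ onto $H$ has the form $ck^{-1/2}(b+g)$, with $b\in H$
fixed and $g$ a standard Gaussian vector in $H$. Its norm is at most $h_l$, and
by~\eqref{eq:gauss},
\[
\Eb\,\|b+g\|^{-2}=\int_0^\infty\Eb\,e^{-t\|b+g\|^2}\,dt
\le\int_0^\infty\frac{dt}{(1+t)^{r+1}}=\frac1r.
\]
Thus $\Eb(h_l^{-2}\mid v_1,\ldots,v_{l-1})\le k/(c^2r)$. Apply this for
$l=n,n-1,\ldots,r+2$ in turn.
\end{proof}

Together, the two lemmas give the volume estimate that we need. The matrices
$Z_k$ and $Y_k$ are those of the introduction.

\begin{lemma}\label{lem:vol}
Let $W=Z_k+\eps Y_k$ and let $\Oc\subseteq M_k(\Cpx)$ be a Borel set that is
invariant under unitary conjugation. Then for every integer $r$ with $1\le r<k$,
\[
\lambda_k(\Oc)\ge\Pb(W\in\Oc)^{k+1}\,
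\Big(\frac\pi k\Big)^{k^2}c^{k(k-1)}\eps^{k(k+1)}
\bigg(\frac{c^2r}{k\eps^2}\bigg)^{(k-r)(k-r-1)/2}.
\]
\end{lemma}

\begin{proof}
The inequality is an upper bound on $\Pb(W\in\Oc)$ that does not involve $D_k$.
By conditioning, we may therefore assume that $D_k$ is nonrandom, with diagonal
$d=(d_1,\ldots,d_k)$. The entries of $W$ are then independent Gaussians. Each of
the $k(k-1)/2$ entries above the diagonal has density at most $k/(\pi c^2)$.
The other $k(k+1)/2$ entries have variance $\eps^2/k$ and, with their means
subtracted, they make up the first columns of $W^{(1)},\ldots,W^{(k)}$. So the
density $p$ of $W$ satisfies
\[
p(A)\le L\prod_{j=1}^k\exp\big(-k\eps^{-2}\|A^{(j)}e_1\|^2\big),\qquad
L=\Big(\frac k\pi\Big)^{k^2}c^{-k(k-1)}\eps^{-k(k+1)}.
\]
Put $f_0=1_\Oc(W)\prod_{j=1}^k\Delta(W^{(j)})$. Since $\Oc$ and $\lambda_k$ are
invariant under unitary conjugation, Lemma~\ref{lem:avg} gives
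\[
\Eb f_0\le L\int_\Oc F_d\,d\lambda_k
=L\int_\Oc\int_{U(k)}F_d(U^*AU)\,dU\,d\lambda_k(A)\le L\,\lambda_k(\Oc).
\]
For $1\le j\le k$ put $f_j=\Delta(W^{(j)})^{-1}$. Conditionally on $Y_k$,
Lemma~\ref{lem:det} applies to $W^{(j)}$ with $n=k-j+1$. Adding the exponents
over $n=1,\ldots,k$, we obtain
\[
\prod_{j=1}^k\Eb f_j\le\bigg(\frac{k\eps^2}{c^2r}\bigg)^{(k-r)(k-r-1)/2}.
\]
Finally, $1_\Oc(W)=(f_0f_1\cdots f_k)^{1/(k+1)}$, so H\"older's inequality gives
$\Pb(W\in\Oc)^{k+1}\le\prod_{j=0}^k\Eb f_j$. The last two displays now yield the
lemma.
\end{proof}

\section{The Main Result}

We first recall the definition of $\delta_0$ from~\cite{V3}, in non-selfadjoint
notation. For elements $X,Y$ of a tracial von Neumann algebra with trace $\tau$,
let $\Gamma_R(X:Y;m,k,\gamma)$ be the set of $A\in M_k(\Cpx)$ for which there is
$B\in M_k(\Cpx)$ such that $\|A\|,\|B\|\le R$ and the $*$--moments of $(A,B)$ of
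order at most $m$, taken with the normalized trace $\tr_k$, differ from those of
$(X,Y)$ by less than $\gamma$. This set is $\sigma$--compact and invariant under
unitary conjugation. Put
\[
\chi(X:Y)=\sup_R\,\inf_{m,\gamma}\,\limsup_{k\to\infty}
\Big(k^{-2}\log\lambda_k\big(\Gamma_R(X:Y;m,k,\gamma)\big)+\log k\Big).
\]
The map $A\mapsto(\RealPart A,\ImagPart A)$ is a Hilbert--Schmidt isometry, so
this is Voiculescu's $\chi(\RealPart X,\ImagPart X:\RealPart Y,\ImagPart Y)$.
From now on $Y$ is a circular element, $*$--free from $Z$, with $\tau(Y^*Y)=1$.
Then $\delta_0(Z)$, meaning $\delta_0(\RealPart Z,\ImagPart Z)$, is given by
\begin{equation}\label{eq:delta0}
\delta_0(Z)=2+\limsup_{\eps\to0}\frac{\chi(Z+\eps Y:Y)}{|\log\eps|}.
\end{equation}
(The semicircular elements $\RealPart Y$ and $\ImagPart Y$ have variance $1/2$
rather than $1$, which only rescales $\eps$.)

We also need the standard fact that the matrix model produces microstates with
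high probability. We include a proof, since the definition of $Z$ speaks only of
expected moments.

\begin{lemma}\label{lem:conv}
For each $\eps>0$ there is $R$ such that, for all $m$ and all $\gamma>0$,
\[
\lim_{k\to\infty}\Pb\big(Z_k+\eps Y_k\in\Gamma_R(Z+\eps Y:Y;m,k,\gamma)\big)=1.
\]
\end{lemma}

\begin{proof}
Let $G$ be $T_k$ or $Y_k$. For unit vectors $x,y$, the variable
$\langle Gx,y\rangle$ is centered complex Gaussian with variance at most $1/k$.
Letting $x,y$ run over a $\frac14$--net of the unit sphere with at most $9^{2k}$
points gives $\Pb(\|G\|>t)\le9^{4k}e^{-kt^2/4}$. Thus almost surely $\|G\|\le7$
for large $k$, and every moment of $\|Z_k\|$ is bounded in $k$. It remains to
show that $(Z_k,Y_k)$ converges to $(Z,Y)$ in $*$--moments, in probability.

The columns of $Z_k$ are independent. If $Z_k'$ is obtained by resampling one of
them and $w$ is a $*$--monomial of degree $m$, then $w(Z_k)-w(Z_k')$ has rank at
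most $m$, so its normalized trace has modulus at most
$m(\|Z_k\|^m+\|Z_k'\|^m)/k$. The Efron--Stein inequality
\cite[Theorem~3.1]{BLM} bounds the variance of $\tr_kw(Z_k)$ by half the sum,
over the $k$ columns, of the mean squares of these differences. This variance is
therefore $O(1/k)$, and the $*$--moments of $Z_k$ converge in probability to
those of $Z$.

Voiculescu's asymptotic freeness theorem~\cite{V1}, in the form
\cite[Theorem~5.4.5]{AGZ}, says that if $B_k\in M_k(\Cpx)$ are nonrandom, are
bounded in norm and converge to $Z$ in $*$--moments, then almost surely
$(B_k,Y_k)$ converges to $(Z,Y)$ in $*$--moments. Every subsequence of $(Z_k)$
has a further subsequence that is almost surely bounded and convergent to $Z$ in
$*$--moments. Conditioning on $(Z_k)$ finishes the proof.
\end{proof}

\begin{theorem}
For every compactly supported Borel probability measure $\mu$ on $\Cpx$ and
every $c>0$, a $\DT(\mu,c)$--operator $Z$ has $\delta_0(Z)=2$. Moreover, for
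$0<\eps<1/e$,
\begin{equation}\label{eq:rate}
\chi(Z+\eps Y:Y)\ge-\tfrac12\log|\log\eps|-2|\log c|-2.
\end{equation}
\end{theorem}

\begin{proof}
Fix $0<\eps<1/e$ and $0<\eta<1$, and take $R$ as in Lemma~\ref{lem:conv}. Given
$m$ and $\gamma$, apply Lemma~\ref{lem:vol} with
$\Oc=\Gamma_R(Z+\eps Y:Y;m,k,\gamma)$ and $r=\lceil\eta k\rceil$, for large $k$.
Take logarithms, divide by $k^2$, add $\log k$ and let $k\to\infty$. The
probability tends to $1$ and so contributes nothing. The resulting bound does
not depend on $m$ or $\gamma$, and we get
\begin{align*}
\chi(Z+\eps Y:Y)
&\ge\log(\pi c\eps)+\frac{(1-\eta)^2}2\log\frac{c^2\eta}{\eps^2}\\
&\ge\tfrac12\log\eta-2|\log c|-2\eta|\log\eps|.
\end{align*}
The choice $\eta=1/|\log\eps|$ gives~\eqref{eq:rate}, and hence
$\delta_0(Z)\ge2$ by~\eqref{eq:delta0}.

For the opposite inequality, note that when $m\ge2$ the set
$\Gamma_R(X:Y;m,k,\gamma)$ lies in a Euclidean ball of radius
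$(k\tau(X^*X)+k\gamma)^{1/2}$. This gives the usual bound
$\chi(X:Y)\le\log(\pi e\,\tau(X^*X))$. So $\chi(Z+\eps Y:Y)$ is bounded above as
$\eps\to0$, and $\delta_0(Z)\le2$.
\end{proof}

The rate in~\eqref{eq:rate} cannot be improved in general. For the
$\DT(\delta_0,1)$--operator $T$, Aagaard and Haagerup \cite[\S4]{AH} proved
$\chi(T+\eps Y)\le-\frac12\log|\log\eps|+O(1)$ as $\eps\to0$. Since
$\chi(T+\eps Y:Y)\le\chi(T+\eps Y)$, both quantities equal
$-\frac12\log|\log\eps|+O(1)$.

\end{document}
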